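\documentclass[a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{The Hilbert matrix and 2-adic spectral expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of Loeffler's theorem \cite{loeffler} that, for $r \in (\frac{5}{12}, \frac{7}{12})$, the space of $r$-overconvergent 2-adic cusp forms of weight 0 and tame level 1 has an orthonormal basis of finite slope eigenfunctions. The point is that, with respect to two nearby bases, the operator $U$ is the Hilbert matrix $(\frac{1}{m+n})$ with its rows and columns rescaled. No hypergeometric summation theorem or Fredholm determinant is needed, and the slope formula of Buzzard--Calegari \cite{BCslopes} comes out as a consequence.

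In an appendix we use the same formulae to show that spectral expansions converge for all $r \in (\frac13, \frac23)$, and that the eigenfunctions can be made orthonormal exactly when $r \in [\frac{5}{12}, \frac{7}{12}]$.
\end{abstract}

\section{Background}

Let $\nu$ be the valuation on $\mathbb{C}_2$ with $\nu(2) = 1$. For rational $r \in (0, \frac23)$, let $\mathcal{S}_0(r)$ be the Banach space over $\mathbb{C}_2$ of $r$-overconvergent cuspidal modular functions of tame level 1, with the supremum norm. We use only its standard description, for which see \cite[Appendix, Prop.~1]{BCslopes} and \cite[\S 2]{BCproper}. It consists of the rigid functions on the disc $|j| \ge 2^{-12r}$ which vanish at $j = \infty$, and it carries a continuous operator $U$ given by $\sum a_n q^n \mapsto \sum a_{2n} q^n$.

Gouv\^ea and Mazur \cite{GM} asked whether an overconvergent function is the sum of its projections to the finite slope eigenspaces of $U$. Loeffler \cite{loeffler} proved this for $\mathcal{S}_0(r)$ when $\frac{5}{12} < r < \frac{7}{12}$, and his is the only earlier proof known to us. (The recent density results of Wang \cite{wang} concern primes $p \ge 5$.) It rests on a triangular factorisation $U = ADB$ due to Buzzard and Calegari \cite{BCslopes}, who solve a two-variable recurrence for the matrix of $U$ and then verify their factors using Dougall's ${}_7F_6$ summation. Loeffler sharpens their bounds on $A$ and $B$, and obtains the eigenvectors from their determination of the Newton polygon of $U$.

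From these two papers we keep the plan of writing $U$ as a diagonal operator multiplied on each side by an operator close to the identity. We carry it out in different bases, where the factorisation reduces to the identity
\begin{equation}\label{key}
(m+k)(n+k) - (m-k)(n-k) = 2k(m+n),
\end{equation}
and we find the eigenvectors by the contraction principle.

\section{Two bases}

From now on $\frac13 < r < \frac23$. Put $z = 64/j$, and choose $c \in \mathbb{C}_2$ with $\nu(c) = 12r - 6$, so that $-2 < \nu(c) < 2$. Our disc is $|cz| \le 1$, and hence the functions $e_n = (cz)^n$, $n \ge 1$, are an orthonormal basis of $\mathcal{S}_0(r)$. (To allow irrational $r$, enlarge the ground field so that $c$ exists; nothing else changes.)

We let a matrix $M = (M_{nm})_{n,m \ge 1}$ act by $Mz^m = \sum_n M_{nm} z^n$. In the basis $(e_n)$ its entries are then $c^{m-n} M_{nm}$. If these are bounded and tend to zero down each column, $M$ is a bounded operator on $\mathcal{S}_0(r)$, with
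\begin{equation}\label{norm}
\|M\| = \sup_{n,m} |c^{m-n} M_{nm}|.
\end{equation}
Call an operator $M$ {\it close to the identity} if $\|M - 1\| < 1$. By the geometric series and the ultrametric inequality, such operators form a group of isometries.

The second basis comes from the Hauptmodul $g = 64\Delta(2\tau)/\Delta(\tau)$ of $\Gamma_0(2)$. It has no zeros or poles in the upper half-plane, and satisfies the classical identities
\[ g\left(-\frac{1}{2\tau}\right) = \frac{1}{g(\tau)}, \qquad z = \frac{g}{(1+4g)^3}. \]
For $m \ge 1$, separate the negative, zero and positive powers of $g$ in $z^{-m}$:
\begin{equation}\label{split}
z^{-m} = g^{-m}(1+4g)^{3m} = P_m(1/g) + \gamma_m + Q_m(g).
\end{equation}
Thus $P_m$ and $Q_m$ are polynomials without constant term, and
\[ P_m(g) = \sum_{t=0}^{m-1} \binom{3m}{t} 4^t g^{m-t}, \qquad \gamma_m = 4^m \binom{3m}{m}. \]

\begin{lemma}\label{T}
The rule $Tz^m = P_m(g)$ defines an operator on $\mathcal{S}_0(r)$ which is close to the identity.
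\end{lemma}

\begin{proof}
Inverting the power series $4z = 4g/(1+4g)^3$ gives $g \in z(1 + 4z\,\mathbb{Z}[[4z]])$. As $\|4z\| = |4/c| < 1$, we have $g \in \mathcal{S}_0(r)$ and $\|(cg)^m - e_m\| \le |4/c|$. The formula for $P_m$ now gives $\|c^m P_m(g) - (cg)^m\| \le |4c| < 1$. Both bounds are independent of $m$.
\end{proof}

\begin{theorem}\label{hilbert}
For all $m \ge 1$,
\[ U(P_m(g)) = \frac{m\gamma_m}{3} \sum_{n \ge 1} \frac{\gamma_n}{m+n}\, z^n. \]
\end{theorem}

\begin{proof}
This is an identity of $q$-expansions with rational coefficients, so we may work over $\mathbb{C}$. We use the familiar relation between $U$ and the trace to level 1 (compare \cite[\S 3]{serre}). The trace of $h = P_m(1/g)$ is
\begin{align*}
h(\tau) + h\left(\tfrac{-1}{\tau}\right) + h\left(\tfrac{-1}{\tau+1}\right)
&= h(\tau) + P_m\left(g\left(\tfrac{\tau}{2}\right)\right) + P_m\left(g\left(\tfrac{\tau+1}{2}\right)\right)\\
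&= P_m(1/g) + 2U(P_m(g)).
\end{align*}
Subtracting \eqref{split}, we see that $2U(P_m(g)) - Q_m(g)$ is $\SL_2(\mathbb{Z})$-invariant. It is holomorphic and vanishes at the cusp, so $2U(P_m(g)) = Q_m(g)$.

To expand $Q_m(g)$ in powers of $z$, note that $\frac{\mathrm{d}z}{z} = \frac{1-8g}{1+4g}\,\frac{\mathrm{d}g}{g}$, and consider
\[ L = (1-8g)\left(z\frac{\mathrm{d}}{\mathrm{d}z} + m\right) = g(1+4g)\frac{\mathrm{d}}{\mathrm{d}g} + m(1-8g). \]
This operator kills $z^{-m}$, and sends $g^i$ to a combination of $g^i$ and $g^{i+1}$. Applying it to \eqref{split} and keeping only the positive powers of $g$, we get $LQ_m(g) = 8m\gamma_m g$; that is,
\[ \left(z\frac{\mathrm{d}}{\mathrm{d}z} + m\right) Q_m(g) = 8m\gamma_m\, \frac{g}{1-8g}. \]
The coefficient of $z^n$ in $g/(1-8g)$ is
\[ \Res_{z=0} \frac{g z^{-n}}{1-8g}\, \frac{\mathrm{d}z}{z} = \Res_{g=0} \frac{(1+4g)^{3n-1}}{g^n}\, \mathrm{d}g = 4^{n-1}\binom{3n-1}{n-1} = \frac{\gamma_n}{12}. \]
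So the coefficient of $z^n$ in $Q_m(g)$ is $\frac23 m\gamma_m\gamma_n/(m+n)$, as required.
\end{proof}

For example, $m = 1$ gives $Ug = 24g + 32g^2 = 24z + 320z^2 + 5376z^3 + \cdots$. (Up to powers of 2, the coefficients in the theorem are among the integers studied by Guo \cite{guo}, following Gessel \cite{gessel}. The substitution relating $g$ and $z$ is that of the ternary tree series, which Gessel and Xin \cite{GX} use to evaluate determinants of binomial coefficients.)

\section{Computation of the factors}

We now need the triangular factorisation of the Hilbert matrix, which is classical and goes with Cauchy's evaluation of its determinant. For $k, n \ge 1$ put
\[ \ell_k(n) = \frac{(n-1)(n-2)\cdots(n-k+1)}{(n+1)(n+2)\cdots(n+k)}, \]
which is zero if $n < k$. By \eqref{key}, the quantities
\[ R_k = \frac{1}{m+n} \prod_{i=1}^k \frac{(m-i)(n-i)}{(m+i)(n+i)} \]
satisfy $R_{k-1} - R_k = 2k\,\ell_k(m)\ell_k(n)$. They vanish for $k \ge \min(m,n)$, so
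\[ \frac{1}{m+n} = \sum_{k \ge 1} 2k\,\ell_k(m)\ell_k(n). \]
Substituting this into Theorem \ref{hilbert} gives the matrix identity
\begin{equation}\label{ADB}
UT = ADB,
\end{equation}
where $D$ is diagonal with entries $d_k$, and
\[ A_{nk} = \frac{\gamma_n \ell_k(n)}{\gamma_k \ell_k(k)}, \qquad B_{kn} = \frac{n}{k} A_{nk}, \qquad d_k = \frac23 \bigl(k\gamma_k\ell_k(k)\bigr)^2. \]
Here $A$ is lower triangular and $B$ is upper triangular, with 1's on their diagonals. (The matrix $D$ is the same as in \cite{BCslopes}, but $A$ and $B$ are different.)

\begin{lemma}\label{valuations}
\begin{enumerate}
\item $\nu(d_k) = 1 + 2\nu\bigl((3k)!/k!\bigr)$, and $\nu(d_{k+1}) \ge \nu(d_k) + 2$.
\item For $n > k$, both $A_{nk}$ and $B_{kn}$ have valuation at least $n-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w_n = \gamma_n\, n!^2 = 4^n (3n)!\,n!/(2n)!$. Then
\[ d_k = \frac23 \left(\frac{w_k}{(2k)!}\right)^2, \qquad B_{kn} = \frac{w_n}{w_k}\, \frac{(2k)!}{(n-k)!\,(n+k)!}. \]
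Since $\nu((2n)!) = n + \nu(n!)$, we have $\nu(w_n) = n + \nu((3n)!)$, and the formula in (1) follows. The inequality holds because $(3k+1)(3k+2)$ is even.

For (2), put $t = n-k$ and $s = \lfloor t/2 \rfloor \le t-1$. The two valuations are $\nu(k) + \mu$ and $\nu(n) + \mu$ respectively, where
\begin{equation}\label{mu}
\mu = t + \nu\left( \frac{(3k+1)(3k+2)\cdots(3n-1)}{t!\,(2k+1)(2k+2)\cdots(2k+t)} \right).
\end{equation}
Sort the factors of the numerator by their classes modulo 3. Each nonzero class is a progression $a, a+3, \dots$ of length $t$, whose product $(-3)^t\, t! \binom{-a/3}{t}$ lies in $t!\,\mathbb{Z}_2$. The zero class contributes $(k+1)\cdots(k+t-1)$ times a unit. The denominator is $t!\, 2^s (k+1)\cdots(k+s)$ times a unit. As $\nu(t!) = s + \nu(s!)$, we obtain
\begin{equation}\label{bound}
\mu \ge t + \nu(s!) + \nu\bigl((k+s+1)\cdots(k+t-1)\bigr) \ge t,
\end{equation}
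where an empty product is 1.
\end{proof}

\section{Spectral expansions}

The last ingredient is a form of the diagonalisation theorem in \cite[\S 6]{loeffler}. We prove it directly, by the usual fixed point method for perturbing a simple eigenvalue.

\begin{theorem}\label{diagonal}
Let $E$ be a Banach space over a complete non-archimedean field, with orthonormal basis $(e_n)_{n \ge 1}$. Suppose that $De_n = d_n e_n$ with $|d_1| > |d_2| > \cdots$, and that $A'$ and $B'$ are close to the identity. Then there is an operator $C$, close to the identity, such that $C^{-1}A'DB'C$ is diagonal, with entries $\lambda_n$ satisfying $|\lambda_n| = |d_n|$.
\end{theorem}

\begin{proof}
Write $(B'A')^{-1} = 1 + G$ and $\rho = \|G\| < 1$. Fix $n$. We shall solve
\[ Dx = \lambda(x + Gx) \]
with $x$ in the complete set $\Omega = \{x \in E : \|x\| \le 1,\ x_n = 1\}$. The $n$th coordinate of the equation says that $\lambda = d_n/(1 + (Gx)_n)$, so $|\lambda| = |d_n|$. With this value of $\lambda$ the other coordinates become
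\[ x_i = \frac{d_n}{d_i - d_n}\,(Gx)_i - \frac{d_i}{d_i - d_n}\, x_i\,(Gx)_n \qquad (i \ne n). \]
Both fractions have absolute value at most 1, because $|d_i| \ne |d_n|$. So for $x \in \Omega$ the right-hand sides are bounded by $\rho$, tend to zero as $i \to \infty$, and are $\rho$-Lipschitz in $x$. They therefore define a contraction of $\Omega$. Its fixed point is a solution $x^{(n)}$, with $\lambda = \lambda_n$ say, and $\|x^{(n)} - e_n\| \le \rho$.

The operator $W \colon e_n \mapsto x^{(n)}$ is thus close to the identity, and $B'A'DW = W\Lambda$, where $\Lambda e_n = \lambda_n e_n$. Take $C = B'^{-1}W$.
\end{proof}

Let $\lambda_1, \lambda_2, \dots$ be the nonzero eigenvalues of $U$ in order of slope, and let $\pi_n$ be the spectral projection for $\lambda_n$; it commutes with $U$ and its image is the generalised eigenspace.

\begin{corollary}[Loeffler's spectral expansion theorem]\label{main}
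Let $\frac{5}{12} < r < \frac{7}{12}$. Then $\mathcal{S}_0(r)$ has an orthonormal basis of finite slope eigenfunctions of $U$, and every $h \in \mathcal{S}_0(r)$ satisfies
\[ h = \sum_{n \ge 1} \pi_n(h), \qquad \|h\| = \sup_n \|\pi_n(h)\|. \]
Moreover each $\lambda_n$ is simple, of slope $1 + 2\nu\bigl((3n)!/n!\bigr)$.
\end{corollary}

\begin{proof}
The hypothesis says that $-1 < \nu(c) < 1$. By \eqref{norm} and Lemma \ref{valuations}(2), $A$ and $B$ are operators on $\mathcal{S}_0(r)$ with $\|A - 1\| \le |2/c| < 1$ and $\|B - 1\| \le |2c| < 1$. By \eqref{ADB} we have $U = AD(BT^{-1})$, and Lemmas \ref{T} and \ref{valuations}(1) show that Theorem \ref{diagonal} applies. Since $C$ is an invertible isometry, the functions $\phi_n = Ce_n$ form an orthonormal basis. In this basis $U$ is diagonal, with distinct nonzero entries of valuations $\nu(d_n)$. Hence the generalised eigenspaces are the lines $\mathbb{C}_2\phi_n$, and the $\pi_n$ are the coordinate projections.
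\end{proof}

The $\phi_n$ are eigenfunctions for all the Hecke operators, since these commute with $U$. Theorem \ref{diagonal} also gives the conditional results of \cite{loeffler} for $p = 3$ and $5$, where a factorisation with outer factors congruent to the identity modulo $p$ is assumed; we do not prove that assumption here.

\section{Appendix: Other radii}

The strong form of the spectral expansion conjecture, as stated in \cite[\S 5]{loeffler}, predicts convergence for all $r \in (\frac{1}{p+1}, \frac{p}{p+1})$. We prove it for $p = 2$. (Constants are fixed by $U$, so it is enough to treat cusp forms.) Nothing in this appendix is needed for Corollary \ref{main}.

\begin{lemma}\label{inverse}
The matrices $A^{\pm 1}$ and $B^{\pm 1}$ are bounded operators on $\mathcal{S}_0(r)$ for $\frac13 < r < \frac23$, and are isometries for $\frac{5}{12} \le r \le \frac{7}{12}$.
\end{lemma}

\begin{proof}
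The inverses are triangular, and for $n \ge k$ their entries are
\[ (B^{-1})_{kn} = (-1)^{n-k}\, \frac{w_n}{w_k}\, \frac{(n+k-1)!}{(n-k)!\,(2n-1)!}, \qquad (A^{-1})_{nk} = \frac{k}{n}\,(B^{-1})_{kn}. \]
Indeed, for $i < n$ the sum $\sum_k B_{ik}(B^{-1})_{kn}$ formed with these values is a multiple of
\[ \sum_{k=i}^n (-1)^{n-k} \binom{n-i}{k-i} \frac{(n+k-1)!}{(k+i)!}. \]
This is an $(n-i)$th difference of a polynomial in $k$ of degree $n-i-1$, so it is zero.

Passing to the inverses thus replaces $(2k+1)\cdots(2k+t)$ in \eqref{mu} by $(2n-t)\cdots(2n-1)$, which is $2^s(n-s)\cdots(n-1)$ times a unit. So \eqref{bound} still holds, with a different product of $t-1-s$ consecutive integers. In all four matrices, an entry at distance $t \ge 1$ from the diagonal therefore has valuation at least
\[ t + \nu(s!) + \nu((t-1-s)!) \ge \max(t,\ 2t - 1 - 2\log_2 t), \]
since $\nu(a!) \ge a - \log_2(a+1)$. By \eqref{norm}, the four matrices are bounded operators if $-2 < \nu(c) < 2$, and have norm at most 1 if $-1 \le \nu(c) \le 1$.
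\end{proof}

\begin{theorem}
Let $\frac13 < r < \frac23$. Then $\sum_n \pi_n(h)$ converges to $h$ in $\mathcal{S}_0(r)$, for every $h \in \mathcal{S}_0(r)$. The equality $\|h\| = \sup_n \|\pi_n(h)\|$ holds for all $h$ if and only if $\frac{5}{12} \le r \le \frac{7}{12}$.
\end{theorem}

\begin{proof}
Let $C$ be the matrix from the proof of Corollary \ref{main} for $r = \frac12$ and $c = 1$, so that $UC = C\Lambda$. Put $Y = A^{-1}C$ and $Z = BT^{-1}C$. These are invertible isometries of $\mathcal{S}_0(\frac12)$, so $Y^{\pm 1}$ and $Z^{\pm 1}$ have integral entries, tending to zero down each column. From \eqref{ADB} we get $DZ = Y\Lambda$, and hence also $Y^{-1}D = \Lambda Z^{-1}$. Comparing entries, and using $|\lambda_n| = |d_n|$ and Lemma \ref{valuations}(1), we find
\[ \nu\bigl((Y^{\pm 1})_{nm}\bigr) \ge 2(n-m), \qquad \nu\bigl((Z^{\pm 1})_{mn}\bigr) \ge 2(n-m) \qquad (n \ge m). \]
By \eqref{norm}, $Y$ is an invertible isometry of $\mathcal{S}_0(r)$ if $r \ge \frac12$, and $Z$ is one if $r \le \frac12$. Now $C = AY = TB^{-1}Z$ as matrices, so in either case Lemmas \ref{T} and \ref{inverse} show that $C$ is a bounded operator on $\mathcal{S}_0(r)$ with bounded inverse. The relation $UCz^n = \lambda_n Cz^n$ is an identity of $q$-expansions, so it does not depend on $r$. Thus $C^{-1}UC = \Lambda$ on $\mathcal{S}_0(r)$, which proves convergence.

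If $\frac{5}{12} \le r \le \frac{7}{12}$, the same lemmas show that $C$ is an isometry, and the equality of norms follows. For the converse, the explicit formulae give $\nu(A_{53}) = \nu((B^{-1})_{35}) = 2$. So $\|C\| = \|A\| \ge |4/c^2| > 1$ if $r > \frac{7}{12}$, and $\|C\| = \|B^{-1}\| \ge |4c^2| > 1$ if $r < \frac{5}{12}$. In either case choose $n$ with $\|Ce_n\| > 1$. We have $\pi_n(e_n) = (C^{-1})_{nn}\, Ce_n$, and $(C^{-1})_{nn}$ is a unit because $C^{-1}$ is close to the identity on $\mathcal{S}_0(\frac12)$. Hence $\|\pi_n(e_n)\| > 1 = \|e_n\|$.
\end{proof}

\end{document}
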